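\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\rme}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}

\title{On the greatest prime factor of integers\\ with few Zeckendorf digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bugeaud proved that a large integer $N$ with $k$ digits in its Zeckendorf representation has a prime factor greater than $(1/k-\eps)\log_2N\,\log_3N/\log_4N$, where $\log_j$ is the $j$-th iterated logarithm. We replace $1/k$ by $1$, and we allow $k$ to grow with $N$. For instance, every large $(\frac15\log_2N)$-smooth integer $N$ has $\gg\log_2N/\log_3N$ digits. The results are effective and hold also for integer bases.
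\end{abstract}

\section{Introduction and results}

This note is concerned with a quantitative form of a question of Bugeaud \cite{Bu18}:

\smallskip
\emph{How large must the greatest prime factor of an integer be, if this integer has only $k$ nonzero digits?}
\smallskip

Let $F_0=0$, $F_1=1$, $F_2=1,\ldots$ be the Fibonacci numbers. By Zeckendorf's theorem \cite{Zec72}, a positive integer $N$ has exactly one representation
\begin{equation}\label{zeck}
N=F_{n_1}+\cdots+F_{n_k},\qquad n_i\ge n_{i+1}+2\quad(1\le i<k),\qquad n_k\ge2,
\end{equation}
and we say that $N$ has $k$ Zeckendorf digits. As in \cite{Bu19}, we write $F_1^{(k)}<F_2^{(k)}<\cdots$ for the positive integers with at most $k$ Zeckendorf digits. We let $P[N]$ be the greatest prime factor of $N$ and $Q[N]$ the product of its distinct prime factors, and we call $N$ $B$-smooth when $P[N]\le B$. Throughout, $\log_j$ is the $j$-th iterate of the logarithm.

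Bugeaud \cite[Theorem 1.2]{Bu19} proved that, for given $k$ and $\eps>0$, every large integer $N$ with at most $k$ Zeckendorf digits satisfies
\begin{equation}\label{old}
P[N]>\Bigl(\frac1k-\eps\Bigr)\log_2N\,\frac{\log_3N}{\log_4N}.
\end{equation}
For integers not divisible by $b$ with at most $k\ge3$ nonzero digits in base $b$, Bugeaud and Kaneko \cite{BuKa18} had obtained this bound with $1/(k-2)$ in place of $1/k$. To our knowledge, neither result has been improved since. Our first theorem removes the dependence on $k$.

\begin{theorem}\label{t1}
Let $k\ge1$ be an integer and $\eps>0$. There is an effectively computable $j_0$, depending only on $k$ and $\eps$, such that
\[
P[F_j^{(k)}]>(1-\eps)\log_2F_j^{(k)}\,\frac{\log_3F_j^{(k)}}{\log_4F_j^{(k)}},\qquad\text{for $j>j_0$.}
\]
\end{theorem}

For $k=1$, far more is known, by Stewart's work \cite{Ste13} on divisors of Lucas numbers.

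When $k$ grows with $N$, the method of \cite{BuKa18,Bu19} gives a lower bound for $P[N]$ of the order of $\Psi\log\Psi/\log_2\Psi$, where $\Psi=(\log_2N)/k$; see \cite[Theorem 1.3]{BuKa18}. In the next statement the loss is only logarithmic in $k$.

\begin{theorem}\label{t2}
There is an effectively computable absolute constant $c_1>0$ with the following property. Let $0<\eps<1$, and let $N$ exceed an effectively computable number depending only on $\eps$. If $N$ has at most $k$ Zeckendorf digits, where $k\le c_1\eps\log_2N/\log_3N$, then
\[
\min\{P[N],\ \log Q[N]\}>(1-\eps)\,\frac{\log_2N\,\log_3N}{\log_4N+4\log k}.
\]
\end{theorem}

We single out the two ends of this range.

\begin{corollary}\label{cor}
Let $0<\eps<1$. For every integer $N$ exceeding an effectively computable number depending only on $\eps$, the following holds. If $N$ is
\[
(1-\eps)\log_2N\,\frac{\log_3N}{\log_4N}\text{-smooth, then it has more than }(\log_3N)^{\eps/5}
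\]
Zeckendorf digits. If $N$ is
\[
\frac{\log_2N}{5}\text{-smooth, then it has more than }\frac{c_1}{10}\,\frac{\log_2N}{\log_3N}
\]
Zeckendorf digits.
\end{corollary}

For comparison, Theorem 1.3 of \cite{Bu19} gives $\log_3N$ digits for the $(\log_2N)/(2\log_4N)$-smooth integers, and reaches the order $\log_2N/\log_3N$ only for the $(\frac12\log_3N\log_4N/\log_5N)$-smooth ones.

Let $S=\{q_1<\cdots<q_s\}$ be a set of primes, and write $N=Aq_1^{r_1}\cdots q_s^{r_s}$ with $A$ coprime to $q_1\cdots q_s$. The integer $[N]_S=N/A$ is the $S$-part of $N$. Put $\Omega=\log q_1\cdots\log q_s$. The effective results of \cite{Bu19} on the Zeckendorf representation come from Lemma 3.3 of that paper, which says that
\begin{equation}\label{oldlemma}
\log N\le\bigl(C^sk\,\Omega\log(2k\log q_s)\bigr)^k\max\{1,\log A\}
\end{equation}
with an absolute constant $C$. The exponent $k$ is the source of the factor $1/k$ in \eqref{old}. We prove a bound which is linear in $\Omega$.

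\begin{theorem}\label{t3}
There is an effectively computable absolute constant $c_2\ge2$ with the following property. Let $q_1,\ldots,q_s\ge2$ be integers, not necessarily prime, let $k\ge1$, and put
\[
\Gamma=(2k)^{c_2k}\,(c_2k^4)^s\,\log q_1\cdots\log q_s .
\]
If $N=Aq_1^{r_1}\cdots q_s^{r_s}$, with integers $A\ge1$ and $r_1,\ldots,r_s\ge0$, has at most $k$ Zeckendorf digits, then
\begin{equation}\label{new}
\log N\le\Gamma\max\{1,\log A\}.
\end{equation}
In particular, if $S=\{q_1,\ldots,q_s\}$ is a set of primes, then $[N]_S\le N^{1-1/\Gamma}$ as soon as $\log N>\Gamma$.
\end{theorem}

The same proof applies to integer bases.

\begin{theorem}\label{t4}
Let $b\ge2$ be an integer. Theorems \ref{t1}, \ref{t2}, \ref{t3} and Corollary \ref{cor} hold for the integers not divisible by $b$, with nonzero digits in base $b$ in place of Zeckendorf digits. All the constants may then depend on $b$.
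\end{theorem}

The proof of \eqref{oldlemma} follows an idea of Stewart \cite{Ste80}. Every truncation of the expansion of $N$ gives a small linear form in logarithms, and Matveev's theorem \cite{Matv00} is applied to each of these $k$ forms, at the cost of a factor $\Omega$ each time. We treat all the truncations at once. The quotient of two consecutive truncations is an algebraic number whose distance to $1$ is exponentially small in terms of its absolute logarithmic Weil height $h$, and we prove the following result on products of such numbers.

\begin{theorem}\label{t5}
Let $K\subset\R$ be a number field of degree $D$. Let $\xi_1,\ldots,\xi_s,\eta_1,\ldots,\eta_k$ be positive elements of $K$. Let $H\ge1$ and $0<t_1\le\cdots\le t_k$ be real numbers such that
\[
h(\eta_j)\le Ht_j,\qquad|\log\eta_j|\le H\rme^{-t_j},\qquad\eta_j\eta_{j+1}\cdots\eta_k\ne1,\qquad 1\le j\le k.
\]
If $\eta_1\cdots\eta_k$ lies in the multiplicative group generated by $\xi_1,\ldots,\xi_s$, then
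\[
t_k\le(2k)^{c_3k}\,(c_3k^4)^s\prod_{i=1}^s\max\{1,h(\xi_i)\},
\]
where $c_3$ is effectively computable and depends only on $D$ and $H$.
\end{theorem}

No estimate for linear forms in logarithms is quoted in the proof, but several ideas are taken from that theory. We use an interpolation determinant of Laurent \cite{Lau94,LMN95}, built with Feldman's binomial polynomials \cite{Fe68}. The advantage of numbers close to $1$ was noticed by Shorey \cite{Sh74}. Each variable carries its own weight, as in Roth's method \cite{Ro55}; weighted interpolation determinants also appear in the recent work \cite{OAI26} on $\pi$. The zero lemma is a weighted form of a special case of Philippon's \cite{Ph86}, and obstructing subspaces are handled in the spirit of \cite{PhWa88}. The restriction of the exponents to a thin slab is due to Matveev \cite{Matv00}. The reduction of the number of logarithms by the geometry of numbers is close to arguments in \cite{Bo93,BiBu00}.

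We prove Theorem \ref{t5} in Section 2 and deduce the other statements in Section 3. Section 4 discusses the limits of the method.

\section{Proof of Theorem \ref{t5}}

The theorems of Brunn, John and Minkowski on convex bodies, and the reduction theory of lattices, can be found in \cite{Gr07}. We use Brunn's theorem in the following form: the volumes of the sections of a symmetric convex body parallel to a given subspace do not increase as one moves away from the origin along a ray.

Let $0<\omega_1\le\cdots\le\omega_d$ be real numbers. The \emph{weight} of $\tau\in\Z_{\ge0}^d$, and of the monomial $x^\tau$, is $\wt(\tau)=\omega_1\tau_1+\cdots+\omega_d\tau_d$. The weight of a polynomial is the largest weight of its monomials. For a subspace $L$ of $\R^d$ or $\C^d$, let $I(L)$ be the set of indices $i$ such that $L$ contains a vector whose first nonzero coordinate is the $i$-th. The $x_i$ with $i\in I(L)$ form a system of coordinates on $L$. For a set $\Sigma\subset\Z^d$, let $\Sigma(t)$ be the set of sums of $t$ elements of $\Sigma$, with $\Sigma(0)=\{0\}$.

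We begin with the zero lemma. Its proof is that of \cite{Ph86}; see also \cite[Chapter 5]{Wa00}.

\begin{lemma}\label{zero}
Let $W>\omega_d$, and let $\Sigma$ be a finite subset of $\Z^d$ containing $0$. Assume that a nonzero polynomial $R$ of weight at most $W$ vanishes on $\Sigma(d)$. Then there is a subspace $L\ne\R^d$, spanned by integer vectors, such that the number of cosets of $L$ meeting $\Sigma$ is at most
\[
\Bigl(1-\frac{\omega_d}W\Bigr)^{-d}\prod_{i\notin I(L)}\frac W{\omega_i}.
\]
\end{lemma}

\begin{proof}
For $0\le t\le d$, let $X_t\subset\C^d$ be the set of common zeros of the polynomials $R(x+\sigma)$, $\sigma\in\Sigma(t)$. We have $\C^d\ne X_0\supset\cdots\supset X_d\ni0$, so $\dim X_t=\dim X_{t+1}$ for some $t$. Let $Z$ be an irreducible component of $X_{t+1}$ of this dimension, and put
\[
T=\{g\in\C^d: Z+g\subset X_t\},\qquad L'=\{g\in\C^d:Z+g=Z\}.
\]
The set $L'$ is a proper algebraic subgroup of $\C^d$, hence a subspace. The set $T$ contains $\Sigma$. It is a finite union of cosets of $L'$, because $Z+g$ is a component of $X_t$ for every $g\in T$. Moreover, $T$ is defined by the equations $R(g+z+\sigma)=0$, with $z\in Z$ and $\sigma\in\Sigma(t)$, which have weight at most $W$ in $g$.

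Embed $\C^d$ in a projective space by the monomials of weight at most $W$, and let $Y$ be the closure of the image. A product of $n$ such monomials has weight at most $nW$, so the Hilbert function of $Y$ gives $\deg Y\le\prod_{i=1}^d(W/\omega_i)$. Conversely, every monomial of weight at most $n(W-\omega_d)$ is a product of $n$ monomials of weight at most $W$. Applying this to the monomials in the $x_i$, $i\in I(L')$, we see that the closure of a coset of $L'$ has degree at least $\prod_{i\in I(L')}((W-\omega_d)/\omega_i)$.

The closures of the cosets making up $T$ are irreducible components of a linear section of $Y$. By B\'ezout's inequality \cite[Example 12.3.1]{Fu98}, the sum of their degrees is at most $\deg Y$. This gives the required bound with $L'$ in place of $L$. Finally, let $L$ be the real span of $L'\cap\Z^d$. Two integer points are congruent modulo $L$ if and only if they are congruent modulo $L'$. Since $I(L)\subset I(L')$ and $W/\omega_i>1$, the lemma follows.
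\end{proof}

Let $G$ be the multiplicative group of positive elements of $K$. It is torsion-free, and we view it as a subgroup of the real vector space $G\otimes\R$, which we write additively. For a place $v$ of $K$, let $D_v$ be the local degree and $|\cdot|_v$ the absolute value extending the usual real or $p$-adic one. The maps $\log|\cdot|_v$ extend to linear forms on $G\otimes\R$, and
\[
h(\alpha)=\frac1D\sum_vD_v\log\max\{1,|\alpha|_v\}=\frac1{2D}\sum_vD_v\bigl|\log|\alpha|_v\bigr|
\]
extends to a seminorm. Let $\lambda$ be the linear form extending the real logarithm. We have $|\lambda|\le Dh$.

A subspace $V$ of $G\otimes\R$ is \emph{rational} if it is spanned by finitely many elements of $G$. Then $V\cap G$ lies in a finitely generated group of $S$-units, so it is a lattice in $V$. Volumes in $V$ are always normalized so that this lattice has covolume $1$.

A \emph{weighted flag} on a rational subspace $V$ of dimension $d\ge1$ is a chain of rational subspaces $V=V_1\supset\cdots\supset V_{d+1}=0$, with $\dim V_i=d+1-i$, together with weights $0<\omega_1\le\cdots\le\omega_d$. We then choose $\beta_1,\ldots,\beta_d$ such that $\beta_i,\ldots,\beta_d$ is a basis of $V_i\cap G$ for every $i$, and we identify $V$ with $\R^d$ by the corresponding coordinates $x_1,\ldots,x_d$. The point $x\in\Z^d$ is the number $\beta^x=\beta_1^{x_1}\cdots\beta_d^{x_d}=\rme^{\lambda(x)}$.

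The next proposition is the main step. It can be seen as a Liouville inequality in rank $d$.

\begin{proposition}\label{pA}
Let $V$ carry a weighted flag, and let $\cC$ be a symmetric convex body in $V$ on which $h\le1$. Let $\rho_i$ be the maximum of $x_i$ on $\cC\cap V_i$. Assume that
\begin{equation}\label{A1}
|\lambda|\le d^{-2}\rme^{-\omega_i}\quad\text{on $\cC\cap V_i$},\qquad1\le i\le d,
\end{equation}
and
\begin{equation}\label{A2}
\omega_1\ge4D\sum_{i=1}^d\log\max\{3,d\rho_i\omega_i\}.
\end{equation}
Then
\begin{equation}\label{A3}
\vol(\cC)\,\omega_1\cdots\omega_d\le(65Dd^2)^d.
\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa=65Dd^2$. We argue by induction on $d$, and assume that \eqref{A3} fails.

Let $L\subset V$ be a rational subspace of dimension $f$, with $0<f<d$. The spaces $L\cap V_i$ and the weights $\omega_i$, for $i\in I(L)$, define a weighted flag on $L$. On $L\cap V_i$, the form $x_i$ is a nonzero integer multiple of the corresponding coordinate of $L$. Hence the numbers $\rho_i$ do not increase when we pass to $L$, and $\cC\cap L$ satisfies the hypotheses of the proposition. By induction,
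\begin{equation}\label{sub}
\vol(\cC\cap L)\prod_{i\in I(L)}\omega_i\le\kappa^f.
\end{equation}

Let $U$ be a real parameter tending to infinity, all the other data being fixed. Put
\[
W=8D(d+1)U,\qquad\cT=\{\tau\in\Z_{\ge0}^d:\wt(\tau)\le W\},\qquad M=\#\cT.
\]
Since $\cT$ is the set of integer points of a large simplex, we have $\log((2M)!)=o(MU)$ and
\begin{equation}\label{means}
\sum_{\tau\in\cT}\tau_i=(1+o(1))\frac{8DMU}{\omega_i},\qquad
\sum_{\tau\in\cT}\bigl(W-\wt(\tau)\bigr)=(8D+o(1))MU.
\end{equation}

\emph{Step 1. For large $U$, no nonzero polynomial of weight at most $2W$ vanishes on $\Z^d\cap\frac U2\cC$.}

Put $X=U/(2d)$ and $\Sigma=\Z^d\cap X\cC$, so that $\Sigma(d)\subset\frac U2\cC$. As \eqref{A3} fails,
\[
\#\Sigma\ge(1+o(1))\prod_{i=1}^d\frac{\kappa X}{\omega_i}.
\]
Let $L$ be as in \eqref{sub}. Nonzero vectors of $L\cap\Z^d$ have length at least $1$. Hence, in the coordinates given by a Minkowski-reduced basis of $L\cap\Z^d$, the section of $X\cC$ by a coset of $L$ is a convex set of diameter $O(X)$, uniformly in $L$ and in the coset. By Brunn's theorem its volume is at most $X^f\vol(\cC\cap L)$. By \eqref{sub}, the number of points of $\Sigma$ in this coset is therefore at most
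\[
X^f\vol(\cC\cap L)+O(X^{f-1})\le(1+o(1))\prod_{i\in I(L)}\frac{\kappa X}{\omega_i}.
\]
Thus $\Sigma$ meets at least $(1+o(1))\prod_{i\notin I(L)}(\kappa X/\omega_i)$ cosets of $L$, uniformly in $L$. This is also true for $L=0$. Since $\kappa X=32.5\,DdU$ and $2W\le32\,DdU$, our claim follows from Lemma \ref{zero}.

\emph{Step 2. A nonzero determinant.}

Let $R_0,R_1$ be real polynomials of weight at most $W$ such that $R_0(x)+\beta^xR_1(x)=0$ on $\Z^d\cap U\cC$. Put $g=(1,0,\ldots,0)$. For large $U$, the polynomial
\[
\beta_1R_0(x)R_1(x+g)-R_0(x+g)R_1(x)
\]
vanishes on $\Z^d\cap\frac U2\cC$, so it is zero by Step 1. As $\beta_1\ne1$, its terms of highest degree show that $R_0R_1=0$. By Step 1 again, $R_0=R_1=0$.

Write $\binom x\tau=\binom{x_1}{\tau_1}\cdots\binom{x_d}{\tau_d}$. We have shown that the $2M$ functions $\binom x\tau$ and $\beta^x\binom x\tau$, $\tau\in\cT$, are linearly independent on $\Z^d\cap U\cC$. Hence this set has a subset $\mathcal X$ of $2M$ points such that
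\[
\Delta=\det\biggl(\binom x\tau,\ \beta^x\binom x\tau\biggr)_{x\in\mathcal X,\ \tau\in\cT}
\]
is a nonzero element of $K$.

\emph{Step 3. A change of basis.}

By John's theorem, there is an ellipsoid $\mathcal E$ centred at $0$ with $\mathcal E\subset\cC\subset\sqrt d\,\mathcal E$. Choose a basis $u_1,\ldots,u_d$, orthonormal for $\mathcal E$, with $u_i\in V_i$ and $a_i=x_i(u_i)>0$. Then $a_i\le\rho_i$. Define linear forms $z_1,\ldots,z_d$ by $x=dU\sum_iz_i(x)u_i$. We have $|z_i|\le1$ on $U\cC$ and, by \eqref{A1},
\begin{equation}\label{lam}
\lambda=\delta_1z_1+\cdots+\delta_dz_d,\qquad|\delta_i|\le\frac Ud\,\rme^{-\omega_i}.
\end{equation}
The form $x_i-dUa_iz_i$ is a combination of $z_1,\ldots,z_{i-1}$. Since the weights are nondecreasing, the $z^\tau$ and the $\binom x\tau$, for $\tau\in\cT$, are two bases of the space of polynomials of weight at most $W$. The matrix expressing the second in terms of the first is triangular, for the lexicographic order in which $\tau_d$ is compared first. Consequently, for every embedding $\sigma$ of $K$ in $\C$,
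\begin{equation}\label{change}
\sigma(\Delta)=\Pi^2\det\bigl(z(x)^\tau,\ \sigma(\beta^x)z(x)^\tau\bigr),\qquad
\Pi=\prod_{\tau\in\cT}\prod_{i=1}^d\frac{(dUa_i)^{\tau_i}}{\tau_i!}.
\end{equation}
We apply the inequality $a^n/n!\le(a/T)^n\rme^T$ with $a=dUa_i$ and $T=8DU/\omega_i$. Since $1+\log\max\{1,y/8\}\le\log\max\{3,y\}$ for $y>0$, it follows from \eqref{means} and \eqref{A2} that
\begin{equation}\label{Pi}
\log\Pi\le(1+o(1))\sum_{i=1}^d\frac{8DMU}{\omega_i}\log\max\{3,d\rho_i\omega_i\}\le(2+o(1))MU.
\end{equation}

\emph{Step 4. The product formula.}

Take for $\sigma$ the inclusion of $K$ in $\R$, and expand $\beta^x=\rme^{\lambda(x)}=\sum_\nu\delta^\nu z(x)^\nu/\nu!$, where $\nu$ runs through $\Z_{\ge0}^d$. By multilinearity, the determinant in \eqref{change} equals
\[
\sum_{(\nu_\tau)_{\tau\in\cT}}\ \Bigl(\prod_{\tau\in\cT}\frac{\delta^{\nu_\tau}}{\nu_\tau!}\Bigr)\det\bigl(z(x)^\tau,\ z(x)^{\tau+\nu_\tau}\bigr).
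\]
Each determinant in this sum is at most $(2M)!$ in absolute value. It has two equal columns unless $\wt(\nu_\tau)>W-\wt(\tau)$ for every $\tau$. By \eqref{lam},
\[
\sum_{\wt(\nu)>W-\wt(\tau)}\frac{|\delta^\nu|}{\nu!}\le\rme^{\wt(\tau)-W}\exp\Bigl(\sum_{i=1}^d|\delta_i|\rme^{\omega_i}\Bigr)\le\rme^{U+\wt(\tau)-W}.
\]
Using \eqref{means} and \eqref{Pi}, we obtain
\[
\log|\Delta|\le(4+1-8D+o(1))MU.
\]
For a place $v$, put $s_v=\sum_{x\in\mathcal X}\log\max\{1,|\beta^x|_v\}$. At the other infinite places, \eqref{change} and \eqref{Pi} give $\log|\Delta|_v\le(4+o(1))MU+s_v$. At the finite places we have $\log|\Delta|_v\le s_v$, because the $\binom x\tau$ are integers. As $h\le U$ on $\mathcal X$, we have $\sum_vD_vs_v\le2DMU$. The product formula now yields
\[
0\le(4D+1-8D+2D+o(1))MU=(1-2D+o(1))MU,
\]
which is false for large $U$.
\end{proof}

We need a form of Proposition \ref{pA} in which the hypotheses concern only $d$ vectors.

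\begin{proposition}\label{pB}
Let $V$ carry a weighted flag, let $\cC$ be a symmetric convex body in $V$ on which $h\le1$, and let $H_1\ge1$. Assume that there are vectors $u_i\in\cC\cap V_i$ with
\[
|x_i(u_i)|\ge\frac1{H_1\omega_i},\qquad|\lambda(u_i)|\le\rme^{-2\omega_i},\qquad1\le i\le d,
\]
and that $\omega_1\ge8Dd\log(65Dd^3H_1)$. Then \eqref{A3} holds.
\end{proposition}

\begin{proof}
Put $\kappa=65Dd^2$ and $B=(d\kappa H_1)^d$, so that $\omega_1\ge8D\log B$. Multiplying $u_i$ by a number in $[-1,1]$, we may assume that $x_i(u_i)=1/(H_1\omega_i)$. The convex hull $\cC_0$ of the $\pm u_i$ satisfies
\[
\vol(\cC_0)\,\omega_1\cdots\omega_d=\frac{2^d}{d!\,H_1^d}\le\kappa^d.
\]
Assume that \eqref{A3} fails. Replacing $\cC$ by $(1-t)\cC_0+t\,\cC$ for a suitable $t\in(0,1]$, we may assume that
\[
\kappa^d<\vol(\cC)\,\omega_1\cdots\omega_d\le2\kappa^d.
\]
Then $\vol(\cC)\le B\vol(\cC_0)$. Since $\cC$ contains the symmetric convex hull of any $d$ of its points, the determinant of any $d$ points of $\cC$ is at most $B\det(u_1,\ldots,u_d)$ in absolute value.

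By Cramer's rule, the points of $\cC$ have coordinates at most $B$ in absolute value in the basis $u_1,\ldots,u_d$. Hence $|\lambda|\le dB\rme^{-2\omega_i}$ on $\cC\cap V_i$. This gives \eqref{A1}, since $\rme^{\omega_i}\ge B^8\ge d^3B$.

By choosing points at which the maxima $\rho_i$ are attained, we also get $\prod_i(H_1\omega_i\rho_i)\le B$. Every factor in this product is at least $1$, so
\[
\sum_{i=1}^d\log\max\{3,d\rho_i\omega_i\}\le d\log(3d)+\log B\le2\log B.
\]
This gives \eqref{A2}, and Proposition \ref{pA} yields a contradiction.
\end{proof}

We now prove Theorem \ref{t5}. We construct a convex body whose weighted volume is large when $t_k$ is large, and we bound this volume by applying Proposition \ref{pB} in dimension at most $4k$. Below, $c_4,c_5,\ldots$ are effectively computable and depend only on $D$ and $H$. Put
\[
\kappa=65D(4k)^2,\qquad E=s+k+1+32Dk\log(12k\kappa H),
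\]
\[
h_i=\max\{1,h(\xi_i)\},\qquad\Omega=h_1\cdots h_s,\qquad w_j=t_j/3.
\]
We have $E\le s+c_4k\log(2k)$, so there is nothing to prove if $w_k<E$. Otherwise, let $\ell$ be the least index with $w_\ell\ge E$. As $E\ge\log H$,
\begin{equation}\label{eta}
h(\eta_j)\le3Hw_j,\qquad|\lambda(\eta_j)|\le\rme^{-2w_j},\qquad\ell\le j\le k.
\end{equation}
The number $\xi_0=\eta_1\cdots\eta_{\ell-1}$ has height at most $h_0=3kHE$.

Let $V$ be the span of $\xi_0,\ldots,\xi_s,\eta_\ell,\ldots,\eta_k$. Its dimension $d$ is at most $E$. For $\ell\le j\le k+1$, let $L_j$ be the span of $\eta_j,\ldots,\eta_k$, and $Y_j$ the span of $\xi_0,\ldots,\xi_s,\eta_\ell,\ldots,\eta_{j-1}$. Put
\[
I=\{j:L_j\ne L_{j+1}\},\qquad J=\{j:Y_j\ne Y_{j+1}\},\qquad L=L_\ell,\qquad r=\dim L=\#I.
\]
Since $\eta_k\ne1$, we have $k\in I$ and $1\le r\le k$.

Let $\cC_1\subset V$ be the convex hull of the vectors $\pm h_i^{-1}\xi_i$, $0\le i\le s$, and $\pm(3Hw_j)^{-1}\eta_j$, $\ell\le j\le k$. Put
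\[
\cC=\{x\in\cC_1:|\lambda(x)|\le\rme^{-2E}\}.
\]
By \eqref{eta}, we have $h\le1$ on $\cC_1$, and the vectors $(3Hw_j)^{-1}\eta_j$ lie in $\cC$. For a rational subspace $V'$ with $L\subset V'\subset V$, set
\[
\Phi(V')=\vol(\cC\cap V')\,E^{\dim V'-r}\prod_{j\in I}w_j.
\]

\emph{A lower bound for $\Phi(V)$.} Let $\ell\le j\le k$. We have $L_j+Y_j=V$, and the hypotheses of the theorem show that the product $\eta_j\cdots\eta_k$ is a nonzero vector of $L_j\cap Y_j$. Therefore
\[
\#(I\cap[j,k])=\dim L_j\ge d-\dim Y_j+1=\#(J\cap[j,k])+1.
\]
It follows that, for $1\le\nu\le\#J$, the $\nu$-th largest element of $I\setminus\{k\}$ exists and is at least the $\nu$-th largest element of $J$. As the $w_j$, $j\ge\ell$, are nondecreasing and at least $E$, we get
\begin{equation}\label{match}
\prod_{j\in I}\frac{w_j}E\ge\frac{w_k}E\prod_{j\in J}\frac{w_j}E.
\end{equation}
Some of the $\xi_i$, together with the $\eta_j$ for $j\in J$, form a basis of $V$ made of lattice vectors. Hence
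\[
\vol(\cC_1)\ge\frac1{d!\,h_0\Omega}\prod_{j\in J}\frac1{3Hw_j}.
\]
Since $|\lambda|\le D$ on $\cC_1$, Brunn's theorem gives $\vol(\cC)\ge D^{-1}\rme^{-2E}\vol(\cC_1)$. Combining these inequalities with \eqref{match} and $E^d\ge d!$, we obtain
\[
\Phi(V)\ge\frac{w_k}{D\,\rme^{2E}E\,h_0\,(3HE)^k\,\Omega}.
\]
As $E^{k+2}\le(k+2)!\,\rme^E$, this implies
\begin{equation}\label{lower}
t_k\le(2k)^{c_5k}\,\rme^{3s}\,\Omega\,\Phi(V).
\end{equation}

\emph{An upper bound for $\Phi(V)$.} Let $\pi$ be the projection of $V$ onto $V/L$, a space of dimension $n=d-r\le s+1$. Let $\mu_1\le\cdots\le\mu_n$ be the successive minima of $\pi(\cC)$ with respect to the lattice $\pi(V\cap G)$, and put $\theta_i=2E/\mu_i$. Brunn's theorem gives $\vol(\cC)\le\vol(\cC\cap L)\vol(\pi(\cC))$. By Minkowski's second theorem,
\begin{equation}\label{mink}
\Phi(V)\le\Phi(L)\,\theta_1\cdots\theta_n.
\end{equation}

Let $m$ be the number of indices $i\le\min\{n,3k\}$ with $\mu_i\le E$. Choose $u_1,\ldots,u_m$ in $\cC$ such that the $\mu_i\pi(u_i)$ are linearly independent lattice vectors. Let $V'$ be spanned by $L$ and $u_1,\ldots,u_m$. It is rational, of dimension $r+m\le4k$. We give it the flag formed by the spaces
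\[
L+\R u_i+\cdots+\R u_m,\qquad1\le i\le m,
\]
each with weight $E$, followed by the spaces $L_j$, $j\in I$, with weights $w_j$.

We apply Proposition \ref{pB} to $\cC\cap V'$, with $H_1=3H$ and with the vectors $u_1,\ldots,u_m$ and $(3Hw_j)^{-1}\eta_j$, $j\in I$. For $i\le m$, the coordinate $x_i(\mu_iu_i)$ is a nonzero integer, so $|x_i(u_i)|\ge1/E$; also $|\lambda(u_i)|\le\rme^{-2E}$, as $u_i\in\cC$. Likewise, the leading coordinate of $\eta_j$ is a nonzero integer, and \eqref{eta} applies. The condition on the smallest weight holds by the choice of $E$. We conclude that $\Phi(V')\le\kappa^{4k}$.

On the other hand, $\cC\cap V'$ contains the convex hull of $\cC\cap L$ and $\pm u_1,\ldots,\pm u_m$. Adjoining these pairs one at a time multiplies the volume by at least $2/(4k\mu_i)$ at the $i$-th step. Thus
\begin{equation}\label{first}
\Phi(L)\,\theta_1\cdots\theta_m\le(4k)^m\Phi(V')\le(4k)^{3k}\kappa^{4k}.
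\end{equation}

It remains to bound $\theta_i$ for $i>m$. If $m<3k$, then $\theta_i<2$. Suppose that $m=3k$. The vectors $\pm(3Hw_j)^{-1}\eta_j$, $j\in I$, show that $\Phi(L)\ge(3H)^{-r}/r!\ge(3Hk)^{-k}$. As the $\theta_i$ are nonincreasing, \eqref{first} gives
\[
\theta_i\le\theta_{3k}\le4k\,\kappa^{4/3}(3Hk)^{1/3}.
\]
In both cases $\theta_i\le c_6k^4$, with $c_6\ge2$. By \eqref{mink} and \eqref{first},
\[
\Phi(V)\le(4k)^{3k}\kappa^{4k}(c_6k^4)^{s+1}.
\]
Together with \eqref{lower}, this proves Theorem \ref{t5}. \qed

\section{Proofs of Theorems \ref{t1} to \ref{t4}}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $\Gamma$ increases with $k$, we may assume that $N$ is given by \eqref{zeck}. We work in $K=\Q(\sqrt5)$, where a bar denotes conjugation, and put $\gamma=(1+\sqrt5)/2$. By Binet's formula,
\begin{equation}\label{binet}
\sqrt5\,N=\sum_{i=1}^k\gamma^{n_i}-\sum_{i=1}^k\overline\gamma^{\,n_i},\qquad\text{where}\quad\sum_{i=1}^k|\overline\gamma|^{n_i}<1.
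\end{equation}
Set $n=n_1$, $n_{k+1}=0$, and
\[
\alpha_j=\sum_{i=1}^j\gamma^{n_i-n}\quad(1\le j\le k),\qquad\alpha_{k+1}=\sqrt5\,N\gamma^{-n}.
\]
For $1\le j\le k$, put
\[
\eta_j=\alpha_{j+1}/\alpha_j,\qquad t_j=(n-n_{j+1})\log\gamma.
\]
Note that $t_j\ge2\log\gamma>\log2$.

We check the hypotheses of Theorem \ref{t5} with $H=4$. We have $|\alpha_{j+1}-\alpha_j|\le\rme^{-t_j}$; for $j=k$ this follows from \eqref{binet}. Since $1\le\alpha_j<\gamma$ for $j\le k$, all the $\alpha_j$ lie in $[1/2,2]$, and $|\log\eta_j|\le2\rme^{-t_j}$. The $\alpha_j$ are algebraic integers, with $|\overline{\alpha_j}|\le2\gamma^{n-n_j}$ for $j\le k$ and $|\overline{\alpha_{k+1}}|\le2\gamma^{2n}$. Hence $h(\alpha_j)\le\log2+(n-n_j)\log\gamma$ for $j\le k+1$, and
\[
h(\eta_j)\le2\log2+2t_j\le4t_j.
\]
If $\eta_j\cdots\eta_k=1$, then $\sqrt5\,N=\gamma^{n_1}+\cdots+\gamma^{n_j}$. Conjugating, as in \cite{Bu19}, we get $\sqrt5\,N<1$, which is absurd. Finally, $\alpha_1=1$, so
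\[
\eta_1\cdots\eta_k=\sqrt5\,\gamma^{-n}Aq_1^{r_1}\cdots q_s^{r_s}.
\]

We apply Theorem \ref{t5} with the $s+3$ numbers $q_1,\ldots,q_s,A,\sqrt5,\gamma$. As $N<F_{n+1}\le\gamma^n$ and $\max\{1,\log q_i\}\le2\log q_i$, we obtain
\[
\log N\le t_k\le(2k)^{c_3k}(c_3k^4)^{s+3}\,2^s\log q_1\cdots\log q_s\,\max\{1,\log A\}.
\]
This gives \eqref{new}. If $\log N>\Gamma$, then \eqref{new} with $A=N/[N]_S$ shows that $A\ge N^{1/\Gamma}$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $X=\log_2N$ and $c_1=1/(2c_2)$. The error terms below are effective and uniform in $k$. Theorem \ref{t3}, applied with $A=1$ and the prime factors of $N$, gives
\begin{equation}\label{add}
X\le c_2k\log(2k)+\sum_{p\mid N}\log(c_2k^4\log p).
\end{equation}
For large $N$ we have $2k\le X$, so the first term on the right is at most $\eps X/2$. Put $Z=X/\log X$. By Chebyshev's estimate, the primes $p\le Z$ contribute $O(Z\log X/\log Z)=o(X)$ to the sum. The function $u\mapsto u^{-1}\log(c_2k^4u)$ decreases for $u\ge2$. Hence, for $p>Z$,
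\[
\log(c_2k^4\log p)\le\frac{\log(c_2k^4\log Z)}{\log Z}\log p\le(1+o(1))\frac{\log_2X+4\log k}{\log X}\log p.
\]
It follows from \eqref{add} that
\[
\log Q[N]\ge\Bigl(1-\frac\eps2-o(1)\Bigr)\frac{X\log X}{\log_2X+4\log k}.
\]
In particular, $P[N]$ tends to infinity with $N$. The Prime Number Theorem then gives $\log Q[N]\le(1+o(1))P[N]$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} and Corollary \ref{cor}]
If $N$ is large and has $k\le(\log_3N)^{\eps/5}$ digits, then Theorem \ref{t2}, with $\eps/5$ in place of $\eps$, gives
\[
P[N]>\frac{1-\eps/5}{1+4\eps/5}\,\log_2N\,\frac{\log_3N}{\log_4N}\ge(1-\eps)\log_2N\,\frac{\log_3N}{\log_4N}.
\]
This proves the first assertion of the corollary, which contains Theorem \ref{t1}. For the second assertion, apply Theorem \ref{t2} with $\eps=1/10$. As $\log k\le\log_3N$, it gives $P[N]>(9/40-o(1))\log_2N$, and $9/40>1/5$.
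\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The two preceding proofs use only Theorem \ref{t3}, so it suffices to establish \eqref{new} in base $b$. We may assume that $N>b$. Then
\[
N=d_1b^{n_1}+\cdots+d_kb^{n_k},\qquad n_1>\cdots>n_k=0,\qquad1\le d_i<b,\qquad k\ge2.
\]
Put $\alpha_j=d_1b^{n_1}+\cdots+d_jb^{n_j}$ and, for $1\le j\le k-1$,
\[
\eta_j=\alpha_{j+1}/\alpha_j,\qquad t_j=(n_1-n_{j+1})\log b.
\]
We have $0<\log\eta_j\le b\,\rme^{-t_j}$; in particular $\eta_j\cdots\eta_{k-1}>1$. Also, $\eta_j$ is a quotient of two positive integers smaller than $b\,\rme^{t_j}$, so $h(\eta_j)\le2t_j$. Finally, $\eta_1\cdots\eta_{k-1}=N/(d_1b^{n_1})$ and $\log N\le2t_{k-1}$. We conclude by applying Theorem \ref{t5} with $K=\Q$, $H=b$, and the numbers $q_1,\ldots,q_s,A,d_1,b$.
\end{proof}

\section{Further remarks}

The bound in Theorem \ref{t1} is the one that Matveev's theorem gives for the greatest prime occurring in a rational number $x\ne1$ of height $\log N$ with $|x-1|<N^{-1/2}$. In this sense, any fixed number of gaps in the expansion now costs no more than a single gap. The true order of $P[F_j^{(k)}]$ is presumably much larger, and we have not improved the order of magnitude for fixed $k$.

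We have also not been able to remove the term $4\log k$ from Theorem \ref{t2}. It is negligible for $k\le(\log_3N)^{o(1)}$, and it never costs more than a factor of order $\log_3N/\log_4N$. It comes from the factor $d^{2d}$ in \eqref{A3}, which is responsible for the factor $k^{4s}$ in Theorem \ref{t5}. The constant $c_1$ is small, so for integers composed of a fixed finite set of primes the bound $(1-\eps)\log_2N/\log_3N$ of \cite[Theorem 1.4]{Bu19} is better than Corollary \ref{cor} by a constant factor.

The bound in Theorem \ref{t5} must grow at least exponentially with $k$. Indeed, take $t_j=2^{j-1}\log2$, and put $\eta_j=(1+\rme^{-t_j})^{-1}$ for $j<k$ and $\eta_k=1-\rme^{-t_k}$. Then $\eta_j\cdots\eta_k=1-\rme^{-t_j}$ for every $j$, so the hypotheses hold with $H=2$, $s=1$ and $\xi_1=2$.

In Theorem \ref{t3}, the exponent $1$ of $\log q_1\cdots\log q_s$ is best possible, as one sees by taking $s=1$ and $q_1=N$. This linearity has a further consequence. If $y^a$, with $y\ge2$, has at most $k$ Zeckendorf digits, then \eqref{new} with $q_1=y$ gives
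\[
a\le c_2k^4(2k)^{c_2k},
\]
independently of $y$. See \cite{VuZi23,EEKT26} for results on this equation which depend on $y$ or on its number of digits.

\end{document}
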